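\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\et}{\mathrm{et}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
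\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Noncommutative rigidity over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that the mod-$n$ algebraic and \'etale $K$-theory of dg categories do not change under extensions of separably closed fields. We give necessary and sufficient conditions on an arbitrary extension $l/k$ for these invariance properties. For \'etale $K$-theory, the condition is that $l\otimes_k k_{\sep}$ be a field in which every element is an $n$th power. For algebraic $K$-theory, it is enough to test surjectivity, in degree zero, on projective schemes. We make this test explicit when $l/k$ has transcendence degree one and when $l$ is pseudo algebraically closed. We also prove the invariance of numerical Grothendieck groups without smoothness, and determine the perfect fields over which it holds integrally.
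\end{abstract}

\maketitle

\section{Introduction}

Let $l/k$ be a field extension. Two classical theorems say that passing from $k$ to $l$ does not change certain invariants of algebraic varieties. The first concerns rational cycles modulo numerical equivalence, and applies when $l/k$ is primary. The second, due to Suslin \cite{Su1}, concerns $G$-theory with finite coefficients, and applies when both fields are algebraically closed.

Tabuada \cite{Ta} extended both theorems to dg categories. He showed that the numerical Grothendieck group of a smooth proper dg category is invariant rationally when $l/k$ is primary, and integrally when $k$ is algebraically closed. He also showed that, for every dg category $\cA$ and every $n\geq2$ prime to $\chr(k)$, the maps
\begin{align}
K_*(\cA;\bbZ/n)&\too K_*(\cA\otimes_kl;\bbZ/n),\label{eq:K}\\
K^{\et}_*(\cA;\bbZ/n)&\too K^{\et}_*(\cA\otimes_kl;\bbZ/n)\label{eq:Ket}
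\end{align}
are invertible when $k$ and $l$ are separably closed. For other fields, the closest work we know is that of Jannsen \cite{Ja}, which deals with schemes. He gives a sufficient condition, on the curves over all the intermediate fields that are algebraically closed in $l$. He verifies it when $l$ is $\mathbb R$ or a complete discretely valued field and $k$ is dense and algebraically closed in $l$.

Our aim is to replace the hypotheses of Tabuada's theorem by conditions that are both necessary and sufficient.

\subsection*{Statement of results}
The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points. Recall that $l/k$ is primary if and only if $l\otimes_kk_\sep$ is a field. Given $n\geq2$, we say that:
\begin{itemize}
\item $l/k$ is \emph{rigid mod $n$} if \eqref{eq:K} is invertible for every dg category $\cA$ over $k$;
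\item $l/k$ is \emph{$n$-acyclic} if $l\otimes_kk_\sep$ is a field in which every element is an $n$th power;
\item $l/k$ is \emph{$n$-split} if every $k$-scheme of finite type with an $l$-point has index prime to $n$;
\item a field satisfies $(\mathrm P_n)$ if every geometrically irreducible scheme of finite type over it has index prime to $n$.
\end{itemize}
Finite fields satisfy $(\mathrm P_n)$ for all $n$, by the Lang--Weil estimates. So do perfect pseudo algebraically closed (PAC) fields. An arbitrary PAC field, for instance a separably closed one, satisfies $(\mathrm P_n)$ for $n$ prime to the characteristic. If $k$ satisfies $(\mathrm P_n)$, then all its primary extensions are $n$-split.

We write $N(\cA)$ for the numerical Grothendieck group of a proper, not necessarily smooth, dg category; see \S\ref{sub:num}.

\begin{theorem}\label{thm:main}
Let $l/k$ be any field extension and let $n\geq2$.
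\begin{itemize}
\item[(i)] For every proper dg category $\cA$, base-change induces an injection
\begin{equation}\label{eq:N}
N(\cA)\too N(\cA\otimes_kl).
\end{equation}
If $l/k$ is primary, the cokernel is torsion. If $l/k$ is also $n$-split, the cokernel has no $n$-torsion. For a perfect field $k$, the map \eqref{eq:N} is bijective for all primary $l/k$ and all proper (equivalently, all smooth proper) $\cA$ if and only if $k$ satisfies $(\mathrm P_n)$ for every $n$.
\item[(ii)] Let $n$ be prime to $\chr(k)$. The map \eqref{eq:Ket} is invertible for every dg category $\cA$ if and only if $l/k$ is $n$-acyclic.
\item[(iii)] The extension $l/k$ is rigid mod $n$ if and only if
\begin{equation}\label{eq:test}
K_0(X;\bbZ/n)\too K_0(X_l;\bbZ/n)
\end{equation}
is surjective for every projective $k$-scheme $X$. When $\chr(k)$ divides $n$, this happens only for $l=k$.
\item[(iv)] Let $n$ be prime to $\chr(k)$. Assume that $l$ satisfies $(\mathrm P_n)$, or that $l/k$ has transcendence degree at most one. Then $l/k$ is rigid mod $n$ if and only if it is $n$-acyclic and $n$-split.
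\end{itemize}
\end{theorem}

Tabuada's theorem on \eqref{eq:K} is the case of (iv) in which both fields are separably closed. We use that case in the proofs of (ii) and (iv). For varieties over fields of finite cohomological dimension, the ``if'' part of (ii) can be deduced from Thomason's descent theorem \cite{Th} and the norm residue theorem. Item (ii) assumes no finiteness of the dg category or of the fields.

\begin{remark}[What is left open]
Items (ii) and (iii) cover all extensions, but (iii) is less explicit than (iv). We do not know whether (iv) holds with no assumption on $l$. We cannot even decide whether the quadratic closure of $\bbC(x,y)$ is rigid mod $2$ over $\bbC$.
\end{remark}

In the following examples, $n$ is prime to the characteristic.

\begin{example}[Separably closed base fields]
Let $k$ be separably closed. By (ii), the map \eqref{eq:Ket} is invertible for all $\cA$ if and only if $l^\times$ is $n$-divisible. If $l$ is PAC or has transcendence degree one, the same condition decides \eqref{eq:K}. For instance, the quadratic closure of $\bbC(t)$ is rigid mod $2$ over $\bbC$.
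\end{example}

\begin{example}[Finite fields]
Let $k=\bbF_q$. By (i), the map \eqref{eq:N} is bijective for every primary extension. Now let $l$ be a nonprincipal ultraproduct of the fields $\bbF_{q^s}$, with $s$ prime. This field is PAC \cite{FJ}, and $l\otimes_k\overline{\bbF}_q$ is its algebraic closure. By (iv), \eqref{eq:K} is invertible for every dg category over $\bbF_q$. In particular, $K_*(X;\bbZ/n)\simeq K_*(X_l;\bbZ/n)$ for every variety $X$ over $\bbF_q$.
\end{example}

\begin{example}[Intermediate fields]
The proofs of Suslin and Jannsen climb through the intermediate fields, one transcendence degree at a time. Item (iv) applies also when the intermediate steps are not rigid. Let $k'=\bbF_q((t^{\bbQ}))$ be the field of Hahn series, which has the same absolute Galois group as $\bbF_q$. By \cite[Thm.~23.1.1]{FJ}, it has a PAC extension $l$ inducing an isomorphism of absolute Galois groups. Then $l/\bbF_q$ is rigid mod $n$. However, the Tate curve $E=\bbG_m/t^{\bbZ}$ has $H^1(k',E)=H^2(k',\bbZ)=\bbQ/\bbZ$, and all its torsors have $l$-points. So $l/k'$ is not $n$-split, and hence not rigid mod $n$.
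\end{example}

\begin{example}[The Galois group does not suffice]
Let $k=\bbC((t))$, let $E$ be a complex elliptic curve, and let $Y$ be a torsor of order $n$ in $H^1(k,E)\simeq E(\bbC)_{\mathrm{tors}}$. The absolute Galois group of $k(Y)$ surjects onto that of $k$, which is $\widehat{\bbZ}$. Let $l$ be the fixed field of a section. Then $l/k$ is $n$-acyclic but not $n$-split. Thus \eqref{eq:Ket} is always invertible, while \eqref{eq:K} is not.
\end{example}

\section{Applications}

\subsection*{Integral $K$-groups}
\begin{corollary}
If $l/k$ is rigid mod $n$ and $n$-split, then base-change is invertible on ${}_nK_*(\cA)$ and on $K_*(\cA)/n$, for every dg category $\cA$.
\end{corollary}
\begin{proof}
A class in the kernel of $K_*(\cA)\to K_*(\cA\otimes_kl)$ dies over a finitely generated subalgebra $R\subset l$, hence at every closed point of $\Spec R$. By transfer, it is killed by the index of $\Spec R$. So base-change is injective on ${}_nK_*$. Now apply the snake lemma to the sequences $0\to K_*/n\to K_*(-;\bbZ/n)\to{}_nK_{*-1}\to0$.
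\end{proof}

\subsection*{Noncommutative motivic rigidity}
Let $\mathrm{NNum}(k)$ be the category of noncommutative numerical motives with integral coefficients, and $\mathrm{NMix}(k)^\wedge_n$ the category of $n$-adic noncommutative mixed motives. The next result was proved in \cite{Ta} for algebraically closed $k$ in the first case, and for separably closed $k$ and $l$ in the second.

\begin{corollary}
If $l/k$ is primary and $n$-split for all $n$, then $\mathrm{NNum}(k)\to\mathrm{NNum}(l)$ is fully faithful. If $l/k$ is rigid mod $n$, then $\mathrm{NMix}(k)^\wedge_n\to\mathrm{NMix}(l)^\wedge_n$ is fully faithful.
\end{corollary}
\begin{proof}
The motives of smooth proper dg categories generate the first category under summands, and the second as a thick subcategory. By \cite[\S5]{Ta}, the morphisms between these motives are given by $N(\cA^{\mathrm{op}}\otimes\cB)$ and by $\mathrm{holim}_\nu K(\cA^{\mathrm{op}}\otimes\cB;\bbZ/n^\nu)$, respectively. The former is invariant by Theorem \ref{thm:main}(i), and the latter by rigidity.
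\end{proof}

\section{Preliminaries}

\subsection{$K$-theory with coefficients}\label{sub:K}
We refer to \cite{Ke} for dg categories. The letter $K$ stands for nonconnective $K$-theory, and $K(\cA;\bbZ/n)=K(\cA)\wedge\mathbb S/n$. This functor commutes with filtered colimits and is killed by $n^2$. As in \cite{Ta}, $K^\et(\cA;\bbZ/n)$ is its $K(1)$-localization, taken at each prime dividing $n$. A map of spectra is invertible mod $n$ if and only if it is so modulo each prime $r\mid n$. The conditions $n$-acyclic, $n$-split and $(\mathrm P_n)$ can also be checked one prime at a time.

Let $n$ be invertible in $k$. Then $K(-;\bbZ/n)$ is $\mathbb A^1$-invariant \cite[Thm.~1.2]{Ta2}, so it agrees with homotopy $K$-theory $KH(-;\bbZ/n)$. On schemes, it therefore ignores nilpotents and satisfies Mayer--Vietoris for closed covers \cite{We}. It is also invariant under purely inseparable extensions of the base field \cite[\S4]{Ta}.

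\subsection{Numerical Grothendieck group}\label{sub:num}
A dg category $\cA$ is \emph{proper} if its complexes of morphisms have finite-dimensional total cohomology. Let $\cA$ be proper and let $R$ be a commutative $k$-algebra. For perfect $(\cA\otimes_kR)$-modules $M$ and $M'$, the complex $\mathrm{RHom}(M,M')$ is perfect over $R$ and commutes with base-change. Indeed, it suffices to check this on representable modules. The rank of this complex defines a pairing $\chi$ on $K_0(\cA\otimes_kR)$, whose values are locally constant functions on $\Spec R$. We set
$$N(\cA):=K_0(\cA)/\{x:\chi(y,x)=0\text{ for all }y\}.$$
For smooth $\cA$, this is the group considered in \cite{Ta}. The quotient by the other kernel of $\chi$ is $N(\cA^{\mathrm{op}})$, so our results apply to it too.

\subsection{Fields}
When $k$ is perfect, $l$ is the filtered union of its smooth $k$-subalgebras. We then write $\cT$ for the cofiltered system of their spectra. The extension is $n$-split if and only if every $T\in\cT$ has index prime to $n$. If it is primary, every $T\in\cT$ is geometrically connected.

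\begin{lemma}\label{lem:perfect}
Let $n$ be prime to $\chr(k)$, and let $l'/k'$ be the extension of perfect closures.
\begin{itemize}
\item[(a)] The conditions $n$-acyclic, $n$-split and $(\mathrm P_n)$ are unchanged on passing to perfect closures.
\item[(b)] If $l'/k'$ is rigid mod $n$, then so is $l/k$.
\item[(c)] If the maps \eqref{eq:test} are surjective for $l/k$, then they are so for $l'/k'$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $p=\chr(k)>0$. A $k'$-scheme $X$ of finite type descends to a scheme $X_0$ over a finite purely inseparable extension of $k$. We regard $X_0$ as a $k$-scheme. Then $X\to X_0$ is a universal homeomorphism, and it changes the degrees of closed points only by powers of $p$. The same is true of $\Spec k'[x_1,\dots,x_s]\to\Spec k[x_1^{p^e},\dots,x_s^{p^e}]$, for $x_i\in l'$ and $e$ such that all $x_i^{p^e}$ lie in $l$. Moreover, perfection inverts $p$ in the multiplicative group of a field. These remarks prove (a).

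Item (b) follows from invariance under purely inseparable extensions. For (c), the maps $X\to X_0$ and $X\otimes_{k'}l'\to X_0\otimes_kl$ are composites of purely inseparable base-changes and nilpotent immersions. Hence they induce isomorphisms on $K_*(-;\bbZ/n)$.
\end{proof}

From now on, $r$ denotes a prime different from $\chr(k)$.

\begin{lemma}\label{lem:acyclic}
Let $l/k$ be $r$-acyclic. Then $H^*(k,M)\simeq H^*(l,M)$ for every finite $r$-primary Galois module $M$ over $k$. Moreover, $K_*(k';\bbZ/r)\simeq K_*(k'\otimes_kl;\bbZ/r)$ for every finite separable extension $k'/k$.
\end{lemma}
\begin{proof}
The field $L=l\otimes_kk_\sep$ is Galois over $l$, with group $\Gal(k_\sep/k)$. It contains $\mu_r$, and $K^M_j(L)/r=0$ for $j>0$. The norm residue theorem \cite{Vo} gives $H^j(L,\bbZ/r)=0$ for $j>0$. The first claim follows by the Hochschild--Serre spectral sequence. It applies to $(k'\otimes_kl)/k'$ as well.

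By \cite{Vo}, the motivic cohomology $H^a(-,\bbZ/r(j))$ of a field is $H^a(-,\mu_r^{\otimes j})$ for $a\leq j$, and it vanishes for $a>j$. So the second claim follows from the motivic spectral sequence \cite{FS}.
\end{proof}

\begin{lemma}\label{lem:cd}
A field $\kappa\supset k$ satisfying $(\mathrm P_r)$ has $\cd_r(\kappa)\leq1$.
\end{lemma}
\begin{proof}
Let $Y$ be a Severi--Brauer variety over a finite separable extension $\kappa'$. Its Weil restriction to $\kappa$ has a closed point of degree prime to $r$, hence so does $Y$. Thus $\mathrm{Br}(\kappa')$ has no $r$-torsion for any $\kappa'$. This gives the claim; see \cite[II.2--3]{Se}.
\end{proof}

We also need a standard form of Bertini's theorem.

\begin{lemma}\label{lem:bertini}
Let $T$ be a smooth geometrically connected affine variety of positive dimension over an infinite perfect field. Let $T_1\to T$ be a finite \'etale cover, and let $Z\subset T$ be a finite set of closed points. There is a smooth geometrically connected closed curve $C\subset T$ through $Z$ whose preimage in each geometric component of $T_1$ is connected.
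\end{lemma}
\begin{proof}
Suppose that $\dim T\geq2$, and embed $T$ in an affine space. For $e\gg0$, the polynomials of degree $\leq e$ vanishing on $Z$ immerse $T\setminus Z$ in a projective space. They also span the cotangent spaces at the geometric points of $Z$. So a general one cuts out a smooth hypersurface $H\supset Z$. By \cite[Thm.~6.10]{Jo}, the preimage of $H\setminus Z$ in each geometric component of $T_1$ is irreducible. It is dense in the preimage of $H$. Conclude by induction on the dimension.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Proof of item (i)}
Let $x\in K_0(\cA)$ be numerically trivial, and let $\beta\in K_0(\cA\otimes_kl)$. Lift $\beta$ to a finitely generated subalgebra $R\subset l$. Choose a closed point $t$ of $\Spec R$, with residue field $\kappa$. Since $\Spec R$ is connected, $\chi(\beta,x_l)=\chi(\beta_t,x_\kappa)$. Restriction of scalars from $\kappa$ to $k$ is left adjoint to $\mathrm{Hom}_k(\kappa,-)\simeq-\otimes_k\kappa$. Therefore
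$$[\kappa:k]\,\chi(\beta_t,x_\kappa)=\chi(\mathrm{res}\,\beta_t,x)=0.$$
So \eqref{eq:N} is well defined. It is injective because it preserves $\chi$.

Now let $l/k$ be primary. Take $\alpha\in K_0(\cA\otimes_kR)$, with $R$, $t$ and $\kappa$ as above, and take any $\beta\in K_0(\cA\otimes_kl)$. Pull both classes back to $R\otimes_kl$. This ring has connected spectrum, so $\chi(\beta,\alpha)$ is a constant $c$. Evaluating at the multiplication map $R\otimes_kl\to l$ gives $c=\chi(\beta,\alpha_l)$. A perfect complex of rank $c$ over $\kappa\otimes_kl$ has Euler characteristic $[\kappa:k]\,c$ over $l$. By adjunction, we obtain
$$\chi\bigl(\beta,(\mathrm{res}\,\alpha_t)_l\bigr)=[\kappa:k]\,\chi(\beta,\alpha_l).$$
Hence $[\kappa:k]\,\alpha_l$ lies in the image of \eqref{eq:N}. As $t$ is arbitrary, the class of $\alpha_l$ in the cokernel is killed by the index of $\Spec R$. This proves everything except the final ``only if''.

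Suppose that $k$ is perfect and that some geometrically irreducible $k$-scheme has index $>1$. Then $k$ is infinite and the scheme has positive dimension. Lemma \ref{lem:bertini}, applied to a smooth affine open of its reduction, yields a smooth geometrically connected curve of index $>1$. Its smooth compactification $C$ has the same index, since divisors can be moved off a finite set. Take $l=k(C)$ and $\cA=\mathrm{perf}_{\mathrm{dg}}(C)$. By Riemann--Roch, the degree is a numerical invariant. So the class of a rational point of $C_l$ is not in the image of \eqref{eq:N}.\qed

\subsection*{Proof of item (ii)}
We may assume that $n=r$. Put $E=L_1K$, where $L_1=L_1^f$ is localization at $r$-local complex $K$-theory. Since $L_1$ is smashing, $E$ commutes with filtered colimits. We have $E/r=K^\et(-;\bbZ/r)$. We use two descent theorems, for a dg category $\cB$ over a field $\kappa$:
\begin{itemize}
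\item the functor $\cE_\cB\colon R\mapsto E(\cB\otimes_\kappa R)$ on finite \'etale $\kappa$-algebras satisfies finite Galois descent \cite[Thm.~5.6]{CMNN};
\item if $\cd_r(\kappa)<\infty$, then $\cE_\cB$ is an \'etale hypersheaf \cite[Thm.~7.14]{CM}.
\end{itemize}
When $\cd_r(\kappa)<\infty$, a hypersheaf with $r$-power torsion homotopy sheaves has a convergent descent spectral sequence, with finitely many nonzero columns \cite[\S2]{CM}. The fields $k$ and $l$ may have infinite cohomological dimension, so we will apply this only to subfields.

\smallskip\noindent\emph{Sufficiency.}
Let $l/k$ be $r$-acyclic. If $r=2$, finite Galois descent allows us to adjoin $\sqrt{-1}$ to both fields, and we then consider only subfields containing $\sqrt{-1}$. With this convention, finitely generated subfields of $l$ have finite $\cd_r$ \cite[II.4]{Se}.

For $\kappa\in\{k,l\}$, we have $\cA\otimes_k\kappa=\colim\cA\otimes_{k_0}\kappa$, where $k_0$ runs over the finitely generated subfields of $k$. So it suffices to fix $k_0$ and a dg category $\cB$ over $k_0$, and to prove that
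\begin{equation}\label{eq:k0}
E(\cB\otimes_{k_0}k)/r\too E(\cB\otimes_{k_0}l)/r
\end{equation}
is invertible.

Let $M$ be an \'etale hypersheaf of spectra on $\Spec k_0$. For a finitely generated extension $g\colon\Spec\kappa\to\Spec k_0$, put
$$\Phi_\kappa(M):=\Gamma(\Spec\kappa,\,g^*M/r),$$
where the pull-back is taken in hypersheaves. For an arbitrary extension $\kappa$, define $\Phi_\kappa$ as the colimit over its finitely generated subextensions. Galois cohomology commutes with direct sums. By the descent spectral sequence, so do the exact functors $\Phi_\kappa$. Hence they preserve all colimits.

For finitely generated $\kappa$, the natural map $g^*\cE_\cB/r\to\cE_{\cB\otimes\kappa}/r$ has stalk
$$E(\cB\otimes_{k_0}k_{0,\sep})/r\too E(\cB\otimes_{k_0}\kappa_\sep)/r.$$
This is invertible by Tabuada's theorem. Taking sections and colimits, we get
\begin{equation}\label{eq:Phi}
\Phi_\kappa(\cE_\cB)\simeq E(\cB\otimes_{k_0}\kappa)/r
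\end{equation}
for every extension $\kappa$ of $k_0$, naturally in $\kappa$.

The hypersheaf $\cE_\cB$ is a module over the hypersheaf of ring spectra $\cE_{k_0}$. The category of such modules is generated, under colimits and shifts, by the free modules $\pi_!\pi^*\cE_{k_0}$, with $\pi\colon\Spec k_1\to\Spec k_0$ a finite separable extension. For such a map $\pi_!\simeq\pi_*$, so these generators are the hypersheaves $\cE_{k_1}$ attached to the $k_0$-algebras $k_1$. The ring $k_1\otimes_{k_0}k$ is a finite product of finite separable extensions of $k$. By \eqref{eq:Phi} and Lemma \ref{lem:acyclic}, the transformation $\Phi_k\to\Phi_l$ is therefore invertible on the generators. So it is invertible on $\cE_\cB$, where it is the map \eqref{eq:k0}.

\smallskip\noindent\emph{Necessity.}
Take for $\cA$ the $k$-algebra $k_\sep$, and put $L=l\otimes_kk_\sep$. By the hypothesis and Suslin's computation \cite{Su1,Su2}, we have $K_0^\et(L;\bbZ/r)=\bbZ/r$ and $K_1^\et(L;\bbZ/r)=0$. Every nonzero direct factor of $L$ maps to a separably closed field, so it has nonzero $K_0^\et(-;\bbZ/r)$. Thus $L$ has no nontrivial idempotents. Being a union of finite \'etale $l$-algebras, it is a field.

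Let $a\in L^\times$. Its class vanishes in $K_1^\et(\kappa;\bbZ/r)$ for some subfield $\kappa\subset L$ that contains $a$ and is finitely generated over $k_\sep$. On $\Spec\kappa$, the hypersheaf $\cE_\kappa/r$ has $\pi_1=0$ and $\pi_2=\mu_r$. This gives an edge map
$$K_1^\et(\kappa;\bbZ/r)=\pi_1\Gamma\bigl(\tau_{\geq2}(\cE_\kappa/r)\bigr)\too H^1(\kappa,\mu_r).$$
It sends the class of $a$ to its Kummer class, up to sign. Indeed, let $\mathcal K$ be the hypersheafification of $K$-theory. Suslin's computation identifies $\tau_{\geq2}(\cE_\kappa/r)$ with $(\tau_{\geq1}\mathcal K)/r$, and the edge map comes from reducing $\tau_{\geq1}\mathcal K\to\Sigma\bbG_m$ mod $r$. Hence $a$ is an $r$th power.\qed

\subsection*{Proof of item (iii)}
Rigidity implies the surjectivity of \eqref{eq:test}: take $\cA=\mathrm{perf}_{\mathrm{dg}}(X)$. Assume conversely that all the maps \eqref{eq:test} are surjective.

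Suppose first that $\chr(k)$ divides $n$. The cuspidal cubic $X$ has $K_0(X)=\bbZ\oplus\Pic(X)=\bbZ^2\oplus k$ and $K_{-1}(X)=0$. So \eqref{eq:test} is the inclusion of $(\bbZ/n)^2\oplus k$ in $(\bbZ/n)^2\oplus l$. Hence $l=k$, and there is nothing more to prove.

Now let $n$ be invertible. By Lemma \ref{lem:perfect}, we may assume that $k$ and $l$ are perfect. We work in the stable motivic homotopy category $\mathrm{SH}(k)$, using the six operations \cite{CD} and the following two results.
\begin{itemize}
\item The spectrum $\KGL$ is stable under pull-back and represents $KH$ over every noetherian scheme of finite dimension \cite{Ci}.
\item For every dg category $\cA$, the functor $S\mapsto KH(\cA\otimes\mathrm{perf}_{\mathrm{dg}}(S))$ on smooth $k$-schemes is represented by a $\KGL$-module $\KGL_\cA$ \cite[\S3]{BRTV}.
\end{itemize}
Write $M(S)=\Sigma^\infty S_+$, and let $\widetilde M(S)$ be the fiber of $M(S)\to\mathbf 1$. For $G\in\mathrm{SH}(k)$, put
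$$G_i(k)=[\Sigma^i\mathbf 1,G],\quad G_i(l)=\colim_{S\in\cT}[\Sigma^iM(S),G],\quad D_i(G)=\colim_{S\in\cT}[\Sigma^i\widetilde M(S),G].$$
These groups fit into a long exact sequence
$$\cdots\too G_i(k)\too G_i(l)\too D_i(G)\too G_{i-1}(k)\too\cdots.$$
We must show that $D_*(\KGL_\cA/n)=0$.

\begin{lemma}\label{lem:double}
Let $T$ be a smooth affine $k$-scheme and $G=\KGL/n\wedge M(T)$. Then $G_0(k)\to G_0(l)$ is surjective.
\end{lemma}
\begin{proof}
Let $\pi$ be the structure map of $T$. Choose a projective compactification $Y$ of $T$, with boundary $Z$. Purity and the Thom isomorphism for $\KGL$ give
$$\KGL\wedge M(T)\simeq\pi_!\pi^!\KGL\simeq\pi_!\pi^*\KGL.$$
By the localization triangle, $G$ represents the functor
$$S\mapsto\mathrm{fib}\bigl(K(Y\times S;\bbZ/n)\to K(Z\times S;\bbZ/n)\bigr).$$
Glue two copies of $Y$ along $Z$. The resulting scheme $X$ is finite over $Y$, hence projective, and it retracts onto each copy. By Mayer--Vietoris, the functor above is a direct summand of $S\mapsto K(X\times S;\bbZ/n)$. So the map in question is a direct summand of \eqref{eq:test}.
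\end{proof}

For $T=\bbG_m$, we have $\KGL\wedge M(T)\simeq\KGL\oplus\Sigma^{-1}\KGL$. So the lemma shows that $K_1(k;\bbZ/n)\to K_1(l;\bbZ/n)$ is surjective. The corresponding map in degree zero is bijective. Hence $D_1(\KGL/n)=0$.

Now fix $T\in\cT$. The vanishing just proved shows that
\begin{equation}\label{eq:inj}
D_0(\KGL/n\wedge\widetilde M(T))\too D_0(\KGL/n\wedge M(T))
\end{equation}
is injective. Let $u$ be the element of the source represented by the unit map $\widetilde M(T)\to\KGL/n\wedge\widetilde M(T)$. Its image under \eqref{eq:inj} comes from the unit map $M(T)\to\KGL/n\wedge M(T)$, which is an element of the group $G_0(l)$ of Lemma \ref{lem:double}. By that lemma and the long exact sequence, this image is zero. Hence $u=0$. This means that, for some $S\to T$ in $\cT$, the composite
$$\widetilde M(S)\too\widetilde M(T)\too\KGL\wedge\widetilde M(T)$$
is divisible by $n$.

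Every map from $\widetilde M(T)$ to a $\KGL$-module factors through $\KGL\wedge\widetilde M(T)$. Since $T$ was arbitrary, the groups $D_*(\KGL_\cA/n)$ are $n$-divisible. They are also killed by $n^2$, so they vanish.\qed

\subsection*{Proof of item (iv)}
We may assume that $n=r$. By item (iii) and Lemma \ref{lem:perfect}, we may also assume that $k$ and $l$ are perfect.

\smallskip\noindent\emph{Necessity.}
Let $l/k$ be rigid mod $r$. It is $r$-acyclic by item (ii), and in particular primary. We must show that each $T\in\cT$ has index prime to $r$. This is clear if $k$ is finite or $\dim T=0$. Otherwise, $T$ contains a smooth geometrically connected curve $C$ such that $C_l$ has index prime to $r$. In transcendence degree one take $C=T$, and under $(\mathrm P_r)$ use Lemma \ref{lem:bertini}.

Let $X$ be the smooth compactification of $C$. Then $K_0(X)/r\to K_0(X_l)/r$ is surjective. Taking degrees, we find a divisor on $X$ of degree prime to $r$. It can be moved into $C$.

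\smallskip\noindent\emph{Sufficiency.}
Let $l/k$ be $r$-acyclic and $r$-split. Fix $\cA$ and $i$. Put $m=r^2$ and, for an affine $k$-scheme $Y$,
$$F(Y):=K_i(\cA\otimes_k\cO(Y);\bbZ/r).$$
This is a $\bbZ/m$-module. We must show that $F(k)\to F(l)=\colim_{T\in\cT}F(T)$ is bijective.

Let $\kappa\supset k$ be a perfect field, and let $Y$ be affine of finite type over $\kappa$. Restriction to closed points, followed by transfer, defines Suslin's pairing with zero-cycles:
$$\langle-,-\rangle\colon F(Y)\times Z_0(Y)\too F(\kappa).$$
It commutes with extension of $\kappa$. For a $\kappa$-morphism $f$, it satisfies $\langle f^*\alpha,z\rangle=\langle\alpha,f_*z\rangle$. In particular, an element of $F(k)$ which dies on $T\in\cT$ is killed by the index of $T$. So $F(k)\to F(l)$ is injective.

For $T\in\cT$, let $\eta\in Z_0(T_l)$ be the tautological rational point. The image of $\alpha\in F(T)$ in $F(l)$ is $\langle\alpha,\eta\rangle$. To prove surjectivity it is therefore enough to find, after shrinking $T$, a cycle $z\in Z_0(T)$ such that
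\begin{equation}\label{eq:goal}
\langle\alpha,\eta-z_l\rangle=0.
\end{equation}
This is trivial if $\dim T=0$, so we assume that $\dim T>0$. Then $l$ is infinite.

We will choose $z$ by means of \'etale homology. For $Y$ over $\kappa$ as above, put
$$H_j(Y):=H^j_\et(Y_{\bar\kappa},\bbZ/m)^\vee,\qquad\cH(Y):=H^0\bigl(\kappa,\mathrm R\Gamma_\et(Y_{\bar\kappa},\bbZ/m)^\vee\bigr),$$
where $\vee$ is the $\bbZ/m$-linear dual. Both are covariant in $Y$. The trace maps of closed points define a class map $\cl\colon Z_0(Y)\to\cH(Y)$, compatible with push-forward and with extension of $\kappa$. By Lemma \ref{lem:acyclic},
\begin{equation}\label{eq:Hinv}
\cH(T)\simeq\cH(T_l)\qquad(T\in\cT).
\end{equation}
If $\cd_r(\kappa)\leq1$, then $H^1(\kappa,-)$ is right exact on finite $\bbZ/m$-modules, and there is a natural exact sequence
\begin{equation}\label{eq:HS}
0\too H^1(\kappa,H_1(Y))\too\cH(Y)\too H^0(\kappa,H_0(Y))\too0.
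\end{equation}

Let $C$ be a smooth affine curve over $\kappa$, not necessarily connected. Let $X$ be its smooth compactification and $C_\infty=X\setminus C$. We write $P_C$ for the relative Picard scheme of $(X,C_\infty)$. The group $P_C(\kappa)$ is the quotient of $Z_0(C)$ by the divisors of the functions equal to $1$ on $C_\infty$. The next lemma collects standard facts; part (a) is Suslin's argument \cite{Su1}, adapted to dg categories in \cite{Ta}.

\begin{lemma}\label{lem:curves}
\begin{itemize}
\item[(a)] For $\alpha\in F(C)$, the map $\langle\alpha,-\rangle$ factors through $P_C(\kappa)/m$.
\item[(b)] There is an exact sequence, compatible with extension of $\kappa$,
$$0\too P_C(\kappa)/m\stackrel{\cl}{\too}\cH(C)\too{}_mH^1(\kappa,P_C)\too0.$$
\item[(c)] If $\kappa$ satisfies $(\mathrm P_r)$, then $\cl\colon P_C(\kappa)/m\to\cH(C)$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
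(a) We may assume that $C$ is connected. Let $f$ be a nonconstant function equal to $1$ on $C_\infty$. The open set $U=f^{-1}(\bbP^1\setminus\{1\})\subset C$ is finite flat over $\bbP^1\setminus\{1\}\simeq\mathbb A^1$. By $\mathbb A^1$-invariance, the transfer of $\alpha|_U$ takes the same value at $0$ and at $\infty$. Its value at $0$ is induced by the $\cO(U)$-$\kappa$-bimodule $\cO(f^{-1}(0))$. Additivity, applied to a composition series, identifies this value with $\langle\alpha,[f^{-1}(0)]\rangle$. The same holds at $\infty$. So $\langle\alpha,\mathrm{div}f\rangle=0$.

(b) Let $j\colon C\to X$ be the inclusion, and let $\mathcal G$ be the \'etale sheaf of units equal to $1$ on $C_\infty$. Raising to the $m$th power is surjective on $\mathcal G$, with kernel $j_!\mu_m$. The cohomology of $\mathcal G$ on $X_{\bar\kappa}$ is $P_C(\bar\kappa)$ in degree one, and zero otherwise. Poincar\'e duality therefore gives
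$$\mathrm R\Gamma(C_{\bar\kappa},\bbZ/m)^\vee\simeq\mathrm R\Gamma_c(C_{\bar\kappa},\mu_m)[2]\simeq\mathrm{cone}\bigl(m\colon P_C(\bar\kappa)\to P_C(\bar\kappa)\bigr).$$
It carries the class of a point to the Kummer class of its divisor \cite[Cycle, Dualit\'e]{SGA}. Now take Galois cohomology.

(c) The scheme $P_C$ is an extension of a permutation lattice by a semi-abelian variety $J$. So $H^1(\kappa,P_C)$ is a quotient of the torsion group $H^1(\kappa,J)$. The latter has no $r$-torsion, because every $J$-torsor has index prime to $r$.
\end{proof}

\noindent\emph{The case of transcendence degree one.}
Here $T$ is a curve. A class in the kernel of $H^1(k,P_T)\to H^1(l,P_T)$ dies on some $S\in\cT$, hence at all closed points of $S$. It is thus killed by the index of $S$. So this map is injective on $m$-torsion. By \eqref{eq:Hinv}, Lemma \ref{lem:curves}(b) and the snake lemma, $P_T(k)/m\to P_T(l)/m$ is surjective. Choose $z$ mapping to the class of $\eta$. Then \eqref{eq:goal} follows from Lemma \ref{lem:curves}(a).

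\smallskip\noindent\emph{The case where $l$ satisfies $(\mathrm P_r)$.}
First, $k$ also satisfies $(\mathrm P_r)$. Indeed, let $Y$ be a geometrically irreducible $k$-scheme of finite type. A closed point of $Y_l$ of degree prime to $r$ spreads out to a finite flat cover of some $S\in\cT$, of the same degree, mapping to $Y$. Its fiber over a closed point of $S$ of degree prime to $r$ gives a zero-cycle on $Y$ of degree prime to $r$. By Lemma \ref{lem:cd}, the sequence \eqref{eq:HS} is now available over both fields.

The next two propositions are modelled on the class field theory of varieties over finite fields; compare \cite{SS}.

\begin{proposition}\label{prop:onto}
For $T\in\cT$, the map $\cl\colon Z_0(T)\to\cH(T)$ is surjective.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:bertini} over $\bar k$ to the connected abelian cover of $T_{\bar k}$ with group $H_1(T)$. The resulting curve is defined over a finite extension of $k$. Regard it as a curve $C$ over $k$, mapping to $T$. Then $H_1(C)\to H_1(T)$ is surjective, hence so is $H^1(k,H_1(C))\to H^1(k,H_1(T))$. By Lemma \ref{lem:curves}(c), the image of $\cl$ contains $H^1(k,H_1(T))$. The quotient $H^0(k,H_0(T))=\bbZ/m$ in \eqref{eq:HS} is generated by any cycle of degree prime to $r$.
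\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\alpha\in F(T)$. After shrinking $T$, we have $\langle\alpha,w\rangle=0$ for every $w\in Z_0(T_l)$ with $\cl(w)=0$.
\end{proposition}
\begin{proof}
By Tabuada's theorem, $F(\bar k)\simeq F(k(T)_\sep)$. Recall that $F$ commutes with filtered colimits of rings. After shrinking $T$, we can therefore find a finite Galois cover $\pi\colon T_1\to T$, a finite extension $k'/k$, a $k$-morphism $\rho\colon T_1\to\Spec k'$ and a class $\gamma\in F(k')$ such that
$$\pi^*\alpha=\rho^*\gamma.$$
Given $w$, apply Lemma \ref{lem:bertini} over $l$ to this cover and to the support of $w$. Let $C\subset T_l$ be the resulting curve, and let $C_1$ be its preimage in $T_{1,l}$.

The geometric fundamental groups of $C$ and of $T_l$ have the same image $\Gamma$ in $\Gal(T_1/T)$. Hence the natural map of Galois modules
$$Q:=\mathrm{coker}\bigl(H_1(C_1)\to H_1(C)\bigr)\too\mathrm{coker}\bigl(H_1(T_{1,l})\to H_1(T_l)\bigr)$$
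is bijective, both sides being $\Gamma^{\mathrm{ab}}/m$.

Let $c\in\cH(C)$ be the class of $w$. It maps to zero in $\cH(T_l)$, and $H_0(C)=H_0(T_l)$. By \eqref{eq:HS}, $c$ lies in $H^1(l,H_1(C))$ and maps to zero in $H^1(l,H_1(T_l))$. So it maps to zero in $H^1(l,Q)$. Since $H^1(l,-)$ is right exact, $c=\pi_*c_1$ for some
$$c_1\in H^1(l,H_1(C_1))\subset\cH(C_1).$$
By Lemma \ref{lem:curves}(c), $c_1=\cl(w_1)$ for a cycle $w_1\in Z_0(C_1)$, and $w=\pi_*w_1$ in $P_C(l)/m$. Lemma \ref{lem:curves}(a) now gives
$$\langle\alpha,w\rangle=\langle\pi^*\alpha,w_1\rangle=\langle\gamma,\rho_*w_1\rangle.$$
The point $Y=\Spec(k'\otimes_kl)$ has $H_1(Y)=0$ and $Z_0(Y)/m\simeq\cH(Y)$. Therefore $\cl(\rho_*w_1)=\rho_*c_1=0$, and $\rho_*w_1$ is divisible by $m$. So $\langle\alpha,w\rangle=0$.
\end{proof}

Shrink $T$ as in Proposition \ref{prop:kernel}. By \eqref{eq:Hinv} and Proposition \ref{prop:onto}, there is a cycle $z\in Z_0(T)$ with $\cl(z_l)=\cl(\eta)$. Proposition \ref{prop:kernel}, applied to $w=\eta-z_l$, gives \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:main}.\qed

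\begin{thebibliography}{99}

\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}. J. \'Ec. polytech. Math. \textbf{5} (2018).

\bibitem{Ci} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}. Ann. of Math. \textbf{177} (2013).

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}. Springer, 2019.

\bibitem{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}. Invent. Math. \textbf{225} (2021).

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent in algebraic $K$-theory and a conjecture of Ausoni--Rognes}. J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem{SGA} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}. Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem{FJ} M.~Fried and M.~Jarden, \emph{Field arithmetic}. Third edition, Springer, 2008.

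\bibitem{FS} E.~Friedlander and A.~Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}. Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem{Ja} U.~Jannsen, \emph{Rigidity theorems for $\mathcal K$- and $\mathcal H$-cohomology and other functors}. arXiv:1503.08742.

\bibitem{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}. Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{Ke} B.~Keller, \emph{On differential graded categories}. Proceedings of the ICM (Madrid, 2006), Vol.~II.

\bibitem{SS} A.~Schmidt and M.~Spie\ss, \emph{Singular homology and class field theory of varieties over finite fields}. J. Reine Angew. Math. \textbf{527} (2000).

\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}. Springer, 1997.

\bibitem{Su1} A.~Suslin, \emph{On the $K$-theory of algebraically closed fields}. Invent. Math. \textbf{73} (1983).

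\bibitem{Su2} A.~Suslin, \emph{On the $K$-theory of local fields}. J. Pure Appl. Algebra \textbf{34} (1984).

\bibitem{Ta} G.~Tabuada, \emph{Noncommutative rigidity}. arXiv:1703.10599.

\bibitem{Ta2} G.~Tabuada, \emph{$\mathbb A^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}. Ann. K-Theory \textbf{2} (2017).

\bibitem{Th} R.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}. Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}. Ann. of Math. \textbf{174} (2011).

\bibitem{We} C.~Weibel, \emph{Homotopy algebraic $K$-theory}. Contemp. Math. \textbf{83} (1989).

\end{thebibliography}

\end{document}
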